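# General decomposition maps of a folded Frobenius $P$-category

Claude

*Autonomous unpublished manuscript*

**Abstract:** Puig attaches ordinary and modular Grothendieck groups to a folded Frobenius $P$-category $\mathcal F$. We give a short proof of his theorem that, over a field, the general decomposition maps identify the ordinary group with the direct sum of the modular groups of the centralizers in $\mathcal F$. The proof is an induction on the size of a conjugacy class, and uses neither cohomology nor a count of dimensions. The original proof relies on an alternating sum formula for the rank. We show that this formula is false, already for $SL_3(5)$, and give a correct expression for the rank.

## 1 Introduction

**1.1** Fix a prime $p$ and a $p$-modular system $(\mathcal K,\mathcal O,k)$, with $\mathcal O$ complete, $k$ algebraically closed and $\mathcal K$ large enough for the groups that occur. For a finite group $G$, write $\mathcal G_{\mathcal K}(G)$ and $\mathcal G_k(G)$ for the ordinary and modular Grothendieck groups, with scalars extended to $\mathcal O$. A left superscript $\mathcal K$ indicates a further extension to $\mathcal K$. A class function $\chi$ on $G$ amounts to the functions $g\mapsto\chi(ug)$ on the $p$-regular elements of $C_G(u)$, one for each class of $p$-elements $u$. This decomposition is compatible with blocks, by Brauer's work [2].

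**1.2** A block with defect group $P$ determines a *Frobenius $P$-category* $\mathcal F$, that is, a saturated fusion system on $P$. It also determines a *folding*: a coherent choice of central $k^*$-extensions $\hat{\mathcal F}(\mathfrak q)$ of the automorphism groups of the chains $\mathfrak q$ of selfcentralizing subgroups. To any folded Frobenius $P$-category, whether or not it comes from a block, Puig [7, Ch. 14; 8, 3.5] attaches the inverse limits
$$\mathcal G_k(\mathcal F)=\varprojlim_{\mathfrak q}\mathcal G_k\big(\hat{\mathcal F}(\mathfrak q)\big),\qquad \mathcal G_{\mathcal K}(\mathcal F)=\varprojlim_{\mathfrak q}\mathcal G_{\mathcal K}\big(\hat{\mathcal L}(\mathfrak q)\big),\tag{1.2.1}$$
where $\hat{\mathcal L}(\mathfrak q)$ is the *localizer* of $\mathfrak q$. We omit the folding from the notation.

**1.3** Two main assertions are made in [8]. The first [8, Corollary 8.4] is the formula
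$$\operatorname{rank}_{\mathcal O}\mathcal G_{\mathcal K}(\mathcal F)=\sum_{\mathfrak q}(-1)^{n(\mathfrak q)}\operatorname{rank}_{\mathcal O}\mathcal G_{\mathcal K}\big(\hat{\mathcal L}(\mathfrak q)\big),\tag{1.3.1}$$
where the sum is over the isomorphism classes of regular chains and $n(\mathfrak q)$ is the length. The second [8, Theorem 9.3] is that the general decomposition maps give an isomorphism
$${}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)\cong\bigoplus_{u\in\mathcal P}{}^{\mathcal K}\mathcal G_k\big(C_{\mathcal F}(u)\big),\tag{1.3.2}$$
where $\mathcal P$ is a set of fully centralized representatives of the $\mathcal F$-classes of elements of $P$. Surjectivity in 1.3.2 is deduced there from 1.3.1 and its modular analogue [7, Corollary 14.32], which rest on vanishing theorems in cohomology. We know of no other proof.

**1.4** We prove 1.3.2 directly, for every folded Frobenius $P$-category (Theorem 6.2). We do not prove 1.3.1, because it is false, and so is its modular analogue (Proposition 5.2). Thus the argument below also fills a gap in the proof of 1.3.2. It gives the true rank as well (Proposition 5.1).

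**1.5** The method is as follows. The left side of 1.3.2 consists of functions on pairs $(Q,x)$, where $Q$ is selfcentralizing and $x\in\hat{\mathcal L}(Q)$. The right side consists of functions on those pairs for which the $p$-part $u$ of $x$ has only one $Q$-conjugate. We extend a function from the second set to the first by induction on the number of $Q$-conjugates of $u$. Let $N$ be the group they generate. If $u\in Q$ and $NC_Q(N)$ is selfcentralizing, we pass down to that subgroup, and the number drops. Otherwise we can enlarge $Q$ without changing the number.

**1.6** Several ingredients have precedents. Reading the limit as a space of functions goes back to [8, §§5–6], and moving an element into the center by successive steps is the purpose of [8, Lemma 9.4]. Shrinking or enlarging a $p$-subgroup according to the centralizer of an element is the idea of the cancellation arguments of Robinson [10], of [8, §9] and of Kessar, Linckelmann, Lynd and Semeraro [5]; those arguments compare alternating sums. Our enlargement step adapts Bouc's reduction to radical subgroups [1]. Alternating sums like 1.3.1 are treated as Euler characteristics by Linckelmann [6].

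**1.7** Section 2 recalls the definitions, section 3 introduces the pairs, and section 4 contains the induction. Section 5, on the rank, is not needed for the proof of 1.3.2 in section 6. From [8] we take only the definitions.

## 2 The folded Frobenius $P$-categories

**2.1** Let $\mathcal F$ be a Frobenius $P$-category. Write $\mathcal F(Q)$ for the group of $\mathcal F$-automorphisms of $Q$, and $\mathcal F_A(Q)$ for the subgroup induced by $A\le N_P(Q)$. A subgroup is *selfcentralizing*, or centric, if each of its $\mathcal F$-conjugates contains its own centralizer in $P$. Such subgroups are fully centralized, and their overgroups are selfcentralizing. A fully centralized subgroup containing its centralizer in $P$ is selfcentralizing. We use the following standard facts [3, §§1–2 and Appendix A].

**2.1.1** *Every subgroup of $P$ is $\mathcal F$-isomorphic to some $Q$ for which $\mathcal F_P(Q)$ is a Sylow $p$-subgroup of $\mathcal F(Q)$.*

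**2.1.2** *Let $\varphi\colon Q\cong Q_1$ be an $\mathcal F$-isomorphism with $Q_1$ fully centralized. If $Q\le A\le N_P(Q)$ and $\varphi\mathcal F_A(Q)\varphi^{-1}\le\mathcal F_P(Q_1)$, then $\varphi$ extends to an $\mathcal F$-morphism $A\to P$.*

**2.1.3** *For every $M\le P$, some $\mathcal F$-morphism $N_P(M)\to P$ carries $M$ onto a fully centralized subgroup.*

**2.1.4** *Let $\langle u\rangle$ be fully centralized. The selfcentralizing subgroups of the Frobenius $C_P(u)$-category $C_{\mathcal F}(u)$ are the $\mathcal F$-selfcentralizing $Q$ with $u\in Z(Q)$. Its morphisms between them are the $\mathcal F$-morphisms fixing $u$.*

**2.2** A *chain* $\mathfrak q$ of length $n$ is a sequence $Q_0\to\dots\to Q_n$ of $\mathcal F$-morphisms between selfcentralizing subgroups. It is *regular* if none of them is an isomorphism. Its automorphism group $\mathcal F(\mathfrak q)$ is the stabilizer in $\mathcal F(Q_n)$ of the images of all the terms. Morphisms of chains are composed of isomorphisms, deletions of terms and repetitions of terms.

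A *folding* lifts the functor $\mathfrak q\mapsto\mathcal F(\mathfrak q)$ to central $k^*$-extensions $\hat{\mathcal F}(\mathfrak q)$. As in [8, 3.5.4 and 5.12.4] and [9, 1.5], it is understood that the automorphisms of $\mathfrak q$ act on $\hat{\mathcal F}(\mathfrak q)$ by conjugation (see Remark 6.3). For each chain $\varphi\colon R\to Q$, the folding gives a homomorphism $\rho_\varphi$ from the stabilizer of $\varphi(R)$ in $\hat{\mathcal F}(Q)$ to $\hat{\mathcal F}(R)$. All homomorphisms between central $k^*$-extensions are the identity on $k^*$.

**2.3** We recall the localizing functor that enters definition 1.2.1 [7, Theorem 18.6, Propositions 18.16 and 18.19]. Each selfcentralizing $Q$ is a normal subgroup of a finite group $\mathcal L(Q)$, and conjugation gives a surjection $\pi\colon\mathcal L(Q)\to\mathcal F(Q)$ with kernel $Z(Q)$. Put
$$\hat{\mathcal L}(Q)=\mathcal L(Q)\times_{\mathcal F(Q)}\hat{\mathcal F}(Q),$$
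and write $\pi$ also for its map to $\mathcal F(Q)$.

Since $k^*$ is uniquely $p$-divisible, each $p$-subgroup of $\mathcal L(Q)$ lifts uniquely to a $p$-subgroup of $\hat{\mathcal L}(Q)$. We identify the two. An element of a central $k^*$-extension is *$p$-regular* if its order modulo $k^*$ is prime to $p$. Each $x\in\hat{\mathcal L}(Q)$ is uniquely the product of a $p$-element, its *$p$-part*, and a $p$-regular element commuting with it.

The group $\hat{\mathcal L}(\mathfrak q)$ is the inverse image of $\mathcal F(\mathfrak q)$ in $\hat{\mathcal L}(Q_n)$. For each chain $\varphi\colon R\to Q$, the functor provides a $Z(R)$-conjugacy class of injective homomorphisms
$$\lambda\colon N_{\hat{\mathcal L}(Q)}\big(\varphi(R)\big)\longrightarrow\hat{\mathcal L}(R).$$
We call them the *links over $\varphi$*. They have three properties.

**2.3.1** *A link $\lambda$ over $\varphi$ lifts $\rho_\varphi$, and $\lambda(\varphi(v))=v$ for all $v\in R$.*

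**2.3.2** *If $\lambda$ is a link over $\varphi\colon R\to Q$ and $\mu$ is a link over $\psi\colon T\to R$, then $\mu\lambda$, where it is defined, agrees with a link over $\varphi\psi$.*

**2.3.3** *For $g\in\hat{\mathcal L}(Q)$, the map $x\mapsto g^{-1}xg$ is a link over $\pi(g)$.*

In the language of linking systems [9, 1.9], $\hat{\mathcal L}(Q)$ is the automorphism group of $Q$ in the twisted linking system, and the links are defined by $x\tilde\varphi=\tilde\varphi\lambda(x)$ for the lifts $\tilde\varphi$ of $\varphi$. The three properties are evident in that description, which we shall not otherwise need.

**2.4** Regard $k^*$ as a subgroup of $\mathcal O^*$ through the canonical section. Call a $\mathcal K$-valued function $f$ *equivariant* if $f(ax)=af(x)$ for all $a\in k^*$. For a central $k^*$-extension $\hat G$ of a finite group, characters identify ${}^{\mathcal K}\mathcal G_{\mathcal K}(\hat G)$ with the equivariant class functions on $\hat G$. Brauer characters identify ${}^{\mathcal K}\mathcal G_k(\hat G)$ with those on its $p$-regular elements.

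An element of either limit in 1.2.1 is determined by its components at the chains of length $0$, subject to the conditions imposed by the chains of length $1$. These conditions are finite in number, so the limits commute with extension to $\mathcal K$. Hence ${}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)$ is the space of families of equivariant functions $\chi_Q$ on the groups $\hat{\mathcal L}(Q)$ such that
$$\chi_Q(x)=\chi_R\big(\lambda(x)\big)\tag{2.4.1}$$
for every link $\lambda$ and every $x$ in its domain. Likewise, ${}^{\mathcal K}\mathcal G_k(\mathcal F)$ is the space of families of equivariant functions $\eta_Q$ on the $p$-regular elements of the groups $\hat{\mathcal F}(Q)$ such that
$$\eta_Q(\sigma)=\eta_R\big(\rho_\varphi(\sigma)\big)\tag{2.4.2}$$
whenever $\sigma$ stabilizes $\varphi(R)$. By 2.3.3 and 2.2, these conditions include invariance under conjugation.

## 3 A preordered set of pairs

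**3.1** Let $\mathcal X$ be the set of *pairs* $t=(Q,x)$ with $Q$ selfcentralizing and $x\in\hat{\mathcal L}(Q)$, and put $|t|=|Q|$. For $s=(R,y)$, write $s\preceq t$ *through $\varphi$* if $\lambda(x)=y$ for some link $\lambda$ over $\varphi\colon R\to Q$. By 2.3.2 and 2.3.3, the relation $\preceq$ is a preorder.

Two pairs are *isomorphic* if each is below the other. For instance, conjugate elements of $\hat{\mathcal L}(Q)$ give isomorphic pairs. If $s\preceq t$ and $|s|=|t|$, then $s$ and $t$ are isomorphic, as one sees by composing with a link over $\varphi^{-1}$.

A function $f$ on a subset of $\mathcal X$ is *invariant* if $f(s)=f(t)$ whenever $s\preceq t$ in that subset. The group $k^*$ acts on $\mathcal X$ by multiplying $x$, and it preserves $\preceq$. Condition 2.4.1 now reads as follows.

**3.1.1** *${}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)$ is the space of invariant equivariant functions $\mathcal X\to\mathcal K$.*

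**3.2** Let $t=(Q,x)$. If $Q_1\le Q$ is selfcentralizing and normalized by $x$, put $t|_{Q_1}=(Q_1,\lambda(x))$, where $\lambda$ is a link over the inclusion. This pair is defined up to $Z(Q_1)$-conjugation and lies below $t$. The links over a given morphism form one conjugacy class, so 2.3.2 gives the following.

**3.2.1** *If $s\preceq t$ through $\varphi\colon R\to Q$ and $\varphi(R)\le Q_1$, then $s\preceq t|_{Q_1}$ through $\varphi$. In particular, $s$ is isomorphic to $t|_{\varphi(R)}$.*

Let $u$ be the $p$-part of $x$, and write $u^A$ for the set of its conjugates under a subgroup $A$. The *level* of $t$ is
$$c(t)=|u^Q|.$$
Links are injective and preserve $p$-parts. So 2.3.1 shows that $c(s)=|u^{\varphi(R)}|\le c(t)$ whenever $s\preceq t$ through $\varphi$.

Write $\mathcal X_c$ for the set of pairs of level at most $c$. The centralizer of $Q$ in $\mathcal L(Q)$ is $Z(Q)$, so $t\in\mathcal X_1$ if and only if $u\in Z(Q)$.

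**3.3** A *normal extension* of $t=(Q,x)$ is a pair $t'=(Q',x')$, together with a morphism $\varphi\colon Q\to Q'$ and a link $\lambda$ over it, such that $\varphi(Q)\trianglelefteq Q'$ and $\lambda(x')=x$. Its *image* is $A=\lambda(Q')$. This is a $p$-subgroup of $\mathcal L(Q)$ which contains $Q$ and is normalized by $x$. Moreover,
$$|t'|=|A|,\qquad c(t')=|u^A|.\tag{3.3.1}$$

**Lemma 3.4** *Let $t=(Q,x)$ be a pair.*

(i) *Every $p$-subgroup $A$ of $\mathcal L(Q)$ which contains $Q$ and is normalized by $x$ is the image of a normal extension of $t$.*

(ii) *If $t'$ and $t''$ are normal extensions of $t$ with images $A\le B$, then $t'\preceq t''$.*

**Proof:** We use two remarks. By 2.3.1, if $\lambda$ is a link over $\varphi\colon Q\to Q'$, then $\varphi$ carries the action of $\lambda(g)$ on $Q$ to the action of $g$ on $\varphi(Q)$. Also, a subgroup of $\mathcal L(Q)$ containing $Q$ is determined by its image under $\pi$.

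(i) By 2.1.1 and Sylow's theorem, there is an $\mathcal F$-isomorphism $\varphi\colon Q\cong Q_1$ with $\varphi\pi(A)\varphi^{-1}\le\mathcal F_P(Q_1)$. Let $Q'$ be the inverse image of $\varphi\pi(A)\varphi^{-1}$ in $N_P(Q_1)$, and let $\lambda$ be a link over $\varphi\colon Q\to Q'$. The two remarks give $\lambda(Q')=A$.

The automorphism $\varphi\pi(x)\varphi^{-1}$ of $Q_1$ normalizes $\mathcal F_{Q'}(Q_1)$, so by 2.1.2 it extends to $Q'$. The extension maps $Q'$ onto itself, by the definition of $Q'$. If $g\in\hat{\mathcal L}(Q')$ lifts this extension, then $\lambda(g)\in xk^*Z(Q)$. Since $k^*Z(Q)=\lambda(k^*Z(Q_1))$, we get $x=\lambda(x')$ for some $x'$.

(ii) Let the extensions be $(Q',x',\varphi,\lambda)$ and $(Q'',x'',\psi,\mu)$. Since $\pi(A)\le\pi(B)$, the isomorphism $\psi\varphi^{-1}$ carries $\mathcal F_{Q'}(\varphi(Q))$ into $\mathcal F_{Q''}(\psi(Q))$. By 2.1.2 it extends to a morphism $\theta$ from $Q'$ into $Q''C_P(\psi(Q))=Q''$.

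The two remarks give $\mu(\theta(Q'))=A$. This group is normalized by $x=\mu(x'')$, so $x''$ normalizes $\theta(Q')$.

Let $\nu$ be a link over $\theta$. By 2.3.2, $\lambda\nu$ agrees with a link over $\theta\varphi=\psi$. Hence $\lambda(\nu(x''))$ is $Z(Q)$-conjugate to $\mu(x'')=\lambda(x')$. As $\lambda$ is injective and its image contains $Z(Q)$, the elements $\nu(x'')$ and $x'$ are conjugate. Thus $t'\preceq t''$. $\square$

## 4 An extension result

**4.1** Let $t=(Q,x)$ have $p$-part $u$. Put
$$N_t=\langle u^Q\rangle,\qquad M_t=N_t\,C_Q(N_t).$$
Both groups are normalized by $Q$ and by $x$. Call $t$ *reducible* if $u\in Q$ and $M_t$ is selfcentralizing. In that case put $t^-=t|_{M_t}$.

**Lemma 4.2** *Let $s\preceq t$ with $c(t)>1$.*

(i) *If $t$ is reducible, then $c(t^-)<c(t)$. If also $c(s)<c(t)$, there is a pair $r$ with $s\preceq r\succeq t^-$ and $c(r)<c(t)$.*

(ii) *If $s$ is reducible and $c(s)=c(t)$, then $t$ is reducible and $s^-\preceq t^-$.*

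**Proof:** Write $t=(Q,x)$, $N=N_t$ and $M=M_t$. Let $s\preceq t$ through $\varphi\colon R\to Q$, with link $\lambda$.

(i) We claim that, for any $T\le Q$ normalized by $u$,
$$u^{TM}=u^Q\quad\Longrightarrow\quad u^T=u^Q.\tag{4.2.1}$$
Indeed, $M$ acts trivially on the Frattini quotient $N/\Phi(N)$, so $u^T$ and $u^{TM}$ have the same image there. If $u^{TM}=u^Q$, it follows that $u^T$ generates $N$. Then $N\le T\langle u\rangle$, so $TM\subseteq TC_Q(u)$ and $u^{TM}=u^T$.

Taking $T=1$ gives $c(t^-)<c(t)$. If $c(s)<c(t)$, take $T=\varphi(R)$ and $r=t|_{TM}$. Then $c(r)<c(t)$ by 4.2.1, and $s\preceq r\succeq t^-$ by 3.2.1.

(ii) Let $v\in R$ be the $p$-part for $s$. Then $\lambda(u)=v=\lambda(\varphi(v))$, so $u=\varphi(v)\in Q$. Since the levels are equal, $\varphi(v^R)=u^Q$. Hence $\varphi(N_s)=N$ and $\varphi(M_s)\le M$. So $M$ is selfcentralizing, and $s^-\preceq t^-$ by 3.2.1. $\square$

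**Lemma 4.3** *If $t$ is not reducible, there is a pair $t^+\succeq t$ with $c(t^+)=c(t)$ and $|t^+|>|t|$ which has the following property. For every $t'\succeq t$ with $c(t')=c(t)$ and $|t'|>|t|$, there are pairs $t_1,t_2$ of level $c(t)$ such that*
$$t'\succeq t_1\preceq t_2\succeq t^+\qquad\text{and}\qquad|t_1|>|t|.\tag{4.3.1}$$

**Proof:** Write $t=(Q,x)$. Let
$$H=Q\,C_{\mathcal L(Q)}(u),\qquad A=O_p(H).$$
The group $H$ is the stabilizer of the set $u^Q$ in $\mathcal L(Q)$. It contains the image of $x$, and it normalizes $Q$, $N_t$ and $M_t$. We first show that $A>Q$.

The $p$-group $N_t\le Q\langle u\rangle$ is normal in $H$, so $u\in A$. This settles the case $u\notin Q$.

Suppose that $u\in Q$, so that $M=M_t$ is not selfcentralizing. The group $C=C_{\mathcal L(Q)}(M)$ is normal in $H$, and
$$[C,Q]\le C_Q(M)\le M.$$
So $C$ acts trivially on $M$ and on $Q/M$, and its image in $\mathcal F(Q)$ is a $p$-group [4, Ch. 5, Theorem 3.2]. The kernel of $\pi$ is a $p$-group too, so $C\le A$. It remains to see that $C\not\le Q$.

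By 2.1.3, there is an $\mathcal F$-isomorphism $Q\cong Q_1$ carrying $M$ onto a fully centralized subgroup $M_1$. Then $C_P(M_1)\not\le M_1$, whereas $C_{Q_1}(M_1)\le M_1$. So $Q_1$ is a proper subgroup of the $p$-group $Q_1C_P(M_1)$, and it is therefore normalized by some $g\in C_P(M_1)\setminus Q_1$. Since $C_P(Q_1)\le Q_1$, the automorphism of $Q_1$ induced by $g$ is not inner. Transporting it to $Q$ and lifting it to $\mathcal L(Q)$, we obtain an element of $C\setminus Q$.

Now let $t^+$ be a normal extension of $t$ with image $A$, given by Lemma 3.4(i). By 3.3.1 we have $|t^+|>|t|$, and $c(t^+)=c(t)$ because $A\le H$.

Let $t'=(Q',x')$ be as in the statement, with $t\preceq t'$ through $\varphi$. Put $t_1=t'|_{N_{Q'}(\varphi(Q))}$. By 3.2.1, this is a normal extension of $t$. We have $|t_1|>|t|$ because $\varphi(Q)<Q'$, and $c(t_1)=c(t)$ because $t\preceq t_1\preceq t'$. The image $B$ of $t_1$ therefore satisfies $u^B=u^Q$, so $B\le H$.

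Then $AB$ is a $p$-subgroup of $H$ normalized by $x$. Let $t_2$ be a normal extension of $t$ with image $AB$. It has level $c(t)$, and $t_1\preceq t_2\succeq t^+$ by Lemma 3.4(ii). $\square$

**Theorem 4.4** *Every invariant function on $\mathcal X_1$, with values in any set, extends uniquely to an invariant function on $\mathcal X$.*

**Proof:** The levels are bounded. So it suffices to show that, for $c>1$, an invariant function $f$ on $\mathcal X_{c-1}$ has a unique invariant extension to $\mathcal X_c$.

Choose $t^+$ for each pair $t$ of level $c$ which is not reducible. On the pairs of level $c$, an invariant extension must satisfy
$$f(t)=\begin{cases}f(t^-)&\text{if $t$ is reducible,}\\ f(t^+)&\text{otherwise.}\end{cases}\tag{4.4.1}$$
Since $t^-\in\mathcal X_{c-1}$ and $|t^+|>|t|$, this defines $f(t)$ by descending induction on $|t|$. In particular, the extension is unique. We must check that $f(s)=f(t)$ whenever $s\preceq t$ and $c(t)=c$.

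First let $c(s)=c$, and use descending induction on $|s|$. There are three cases.

- If $s$ is reducible, Lemma 4.2(ii) gives $f(s)=f(s^-)=f(t^-)=f(t)$.
- If $s$ is not reducible and $|t|>|s|$, Lemma 4.3 gives $t\succeq t_1\preceq t_2\succeq s^+$. The induction hypothesis applies to each of these relations, so $f(t)=f(s^+)=f(s)$.
- If $s$ is not reducible and $|t|=|s|$, then $t\preceq s$, so $t$ is not reducible by Lemma 4.2(ii). The preceding case, applied to $s\preceq t^+$, gives $f(s)=f(t^+)=f(t)$.

Now let $c(s)<c$. If $t$ is not reducible, replacing it by $t^+$ preserves both $f(t)$ and the relation $s\preceq t$. After finitely many such steps, $t$ is reducible. With $r$ as in Lemma 4.2(i), invariance on $\mathcal X_{c-1}$ gives $f(s)=f(r)=f(t^-)=f(t)$. $\square$

## 5 The $\mathcal O$-rank of the Grothendieck groups

The *components* of a preordered set are the classes of the equivalence relation generated by the preorder.

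**Proposition 5.1** *The rank of $\mathcal G_{\mathcal K}(\mathcal F)$ is the number of free $k^*$-orbits on the set of components of $\mathcal X_1$.*

**Proof:** By Theorem 4.4, the inclusion $\mathcal X_1\subseteq\mathcal X$ induces a bijection on components. So, by 3.1.1, ${}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)$ is the space of equivariant functions on the set of components of $\mathcal X_1$. Such a function vanishes on every orbit that is not free, and it can be prescribed arbitrarily at one point of each free orbit. $\square$

**Proposition 5.2** *Let $p=5$, and let $\mathcal F$ be the Frobenius category of $G=SL_3(5)$ with the trivial folding. The left side of 1.3.1 is strictly larger than the right side. The same holds for the modular analogue, in which $\mathcal G_k(\mathcal F)$ and $\mathcal G_k(\hat{\mathcal F}(\mathfrak q))$ take the place of the ordinary groups.*

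**Proof:** Let $B$ be the upper triangular subgroup of $G$, and let $P$ be its Sylow $5$-subgroup, of order $125$. The selfcentralizing subgroups are $P$ and its six subgroups of order $25$.

Two of the six are the unipotent radicals $U_1,U_2$ of the maximal parabolic subgroups $G_1,G_2$ containing $B$. The other four are conjugate under the diagonal matrices; let $E$ be one of them. It contains regular unipotent elements, and each of these fixes only the standard flag. Hence an element of $G$ conjugating $E$ into $P$ lies in $B$.

Each of these subgroups $Q$ satisfies $C_G(Q)=Z(Q)$. So $\mathcal L(Q)=N_G(Q)$, and the links are conjugations in $G$. Up to isomorphism, the regular chains and their localizers are as follows.

| chain | $P$ | $U_1$ | $U_2$ | $E$ | $U_1<P$ | $U_2<P$ | $E<P$ |
|---|---|---|---|---|---|---|---|
| localizer | $B$ | $G_1$ | $G_2$ | $N_B(E)$ | $B$ | $B$ | $N_B(E)$ |

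Writing $\operatorname{CF}$ for the space of $\mathcal K$-valued class functions, the right side of 1.3.1 is
$$\dim\operatorname{CF}(G_1)+\dim\operatorname{CF}(G_2)-\dim\operatorname{CF}(B).\tag{5.2.1}$$

On the other hand, a family satisfying 2.4.1 amounts to class functions on $G_1$ and $G_2$ that agree on $B$. Its other members are restrictions of their common restriction to $B$. So ${}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)$ is the kernel of
$$d\colon\operatorname{CF}(G_1)\oplus\operatorname{CF}(G_2)\longrightarrow\operatorname{CF}(B),\qquad d(\chi_1,\chi_2)=\chi_1|_B-\chi_2|_B.$$
Its dimension exceeds 5.2.1 by $\dim\operatorname{Coker}d$. It remains to show that $d$ is not surjective.

For $w\in S_3$, put $h_w=\operatorname{diag}(w(1),w(2),w(3))$. These six matrices have determinant $6=1$ in $\mathbb F_5$. They have distinct images in the abelian group $B/P$, so no two are conjugate in $B$. Therefore the linear form
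$$\chi\longmapsto\sum_{w\in S_3}\operatorname{sgn}(w)\,\chi(h_w)\tag{5.2.2}$$
on $\operatorname{CF}(B)$ is nonzero. But $G_i$, suitably numbered, contains a monomial matrix that exchanges the diagonal entries $i$ and $i+1$ by conjugation. So 5.2.2 vanishes on every restriction from $G_i$, and hence on the image of $d$.

The matrices $h_w$ are $5$-regular, so the same argument applies to class functions on the $5$-regular elements. In that case 5.2.1 equals $20+20-16=24$, while the rank of $\mathcal G_k(\mathcal F)$ is at least $25$. $\square$

**Remark 5.3** Formula 1.3.1 is derived from the vanishing statement [8, Theorem 8.2], and $\operatorname{Coker}d$ is a first cohomology group of the kind claimed there to be zero. The gap appears to be in the last step of that proof. The primitive produced in [8, 8.2.58] belongs to the whole cochain complex, whereas the argument needs one in the subcomplex $\mathfrak{Ker}(\tilde\mu_h)$. Alperin's conjecture is not affected, since it concerns the alternating sum: the principal $5$-block of $SL_3(5)$ has $24$ simple modules.

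## 6 General decomposition maps

**6.1** Let $\mathcal P$ be a set of representatives $u$ of the $\mathcal F$-classes of elements of $P$, with each $\langle u\rangle$ fully centralized. By 2.1.4, the folding of $\mathcal F$ restricts to one of $C_{\mathcal F}(u)$. For $Q$ selfcentralizing with $u\in Z(Q)$, its group at $Q$ is the stabilizer $\hat{\mathcal F}(Q)_u$ of $u$ in $\hat{\mathcal F}(Q)$.

A $p$-regular $\sigma\in\hat{\mathcal F}(Q)_u$ has a $p$-regular preimage $\tilde\sigma\in\hat{\mathcal L}(Q)$, which commutes with $u$. By the Schur–Zassenhaus theorem, $\tilde\sigma$ is unique up to $Z(Q)$-conjugation. The *general decomposition map* at $u$ sends $\chi\in{}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)$ to the family
$$(\partial^u\chi)_Q(\sigma)=\chi_Q(u\tilde\sigma).\tag{6.1.1}$$

This is the map of [8, 9.2], extended to $\mathcal K$. That map restricts to the localizers of $C_{\mathcal F}(u)$, translates by $u$, and then evaluates on $p$-regular elements. The restriction is along homomorphisms which are the identity on $Q$ and lift the inclusions $\hat{\mathcal F}(Q)_u\le\hat{\mathcal F}(Q)$, so the composite is 6.1.1.

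**Theorem 6.2** *For every folded Frobenius $P$-category $\mathcal F$, the maps $\partial^u$ define an isomorphism of $\mathcal K$-vector spaces*
$${}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)\cong\bigoplus_{u\in\mathcal P}{}^{\mathcal K}\mathcal G_k\big(C_{\mathcal F}(u)\big).$$

**Proof:** Let $f$ be an invariant function on $\mathcal X$ whose restriction to $\mathcal X_1$ is equivariant. For $a\in k^*$, the invariant functions $t\mapsto f(at)$ and $af$ agree on $\mathcal X_1$, so they are equal by Theorem 4.4. Hence 3.1.1 and Theorem 4.4 identify ${}^{\mathcal K}\mathcal G_{\mathcal K}(\mathcal F)$, by restriction, with the space of invariant equivariant functions on $\mathcal X_1$.

For $u\in\mathcal P$, let $\mathcal X^u$ be the set of pairs in $\mathcal X_1$ with $p$-part $u$. Every $(Q,x)\in\mathcal X_1$ is isomorphic to a pair in some $\mathcal X^u$. Indeed, if $v$ is its $p$-part, then 2.1.2 gives an $\mathcal F$-morphism on $C_P(v)\ge Q$ which sends $v$ to its representative in $\mathcal P$.

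Suppose that $s\in\mathcal X^{u'}$ and $t\in\mathcal X^u$ satisfy $s\preceq t$ through $\varphi$, with link $\lambda$. Then $\lambda(u)=u'=\lambda(\varphi(u'))$, so $\varphi(u')=u$. Hence $u'=u$, and $\varphi$ is a morphism of $C_{\mathcal F}(u)$. Thus our space is the direct sum, over $u\in\mathcal P$, of the spaces of invariant equivariant functions on the sets $\mathcal X^u$.

Finally, the elements of $\mathcal X^u$ are the pairs $(Q,u\tilde\sigma)$ of 6.1, and $\sigma$ determines such a pair up to $Z(Q)$-conjugation. Let $\lambda$ be a link over a morphism $\varphi\colon R\to Q$ of $C_{\mathcal F}(u)$. Then $u\tilde\sigma$ lies in the domain of $\lambda$ exactly when $\sigma$ stabilizes $\varphi(R)$. In that case 2.3.1 gives
$$\lambda(u\tilde\sigma)=u\,\lambda(\tilde\sigma),$$
where $\lambda(\tilde\sigma)$ is a $p$-regular preimage of $\rho_\varphi(\sigma)$. So the rule $\eta_Q(\sigma)=f(Q,u\tilde\sigma)$ is a bijection from the invariant equivariant functions on $\mathcal X^u$ onto the families satisfying 2.4.2 for $C_{\mathcal F}(u)$. These families form ${}^{\mathcal K}\mathcal G_k(C_{\mathcal F}(u))$, and the rule is 6.1.1. $\square$

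**Remark 6.3** The convention in 2.2 is needed for the statement itself. Let $p=3$ and $P=C_3\times C_3$. Let $D=\langle a,b\rangle$, where $a$ inverts only the first factor and $b$ only the second, and let $\mathcal F$ be the Frobenius category of $P\rtimes D$. Let $\beta\colon D\times D\to k^*$ be bimultiplicative, with $\beta(b,a)=-1$ and value $1$ on the other pairs of generators.

Give every chain the group $k^*\times D$. Let a morphism of chains inducing $e\in D$ between the first terms act by $(z,\sigma)\mapsto(z\beta(e,\sigma),\sigma)$. This is a functor which violates the convention, and every element of its limit vanishes above the coset $Pa$. For $u\ne1$ fixed by $a$, the induced folding of $C_{\mathcal F}(u)$ is trivial, so $\partial^u$ is not surjective.
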